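# Hafnians and a negative moment of Gaussian determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rudelson, Samorodnitsky and Zeitouni proved that Barvinok's estimator of the hafnian has subexponential error under a strong expansion condition. We give a short proof of their theorem that uses no nets, no local semicircle law and no concentration of measure. Instead, we bound one negative moment of a shifted determinant and apply Markov's inequality. The proof needs no spectral gap and gives a smaller error. For dense regular strongly expanding graphs, the logarithmic error drops from $O(n^{1/2}\log^{1/2}n)$ to $O(\log^3 n)$.

## 1. Introduction

Counting the perfect matchings of a graph is #P-hard [Val], so one looks for approximations. A polynomial-time randomized approximation scheme was found for bipartite graphs in [JSV], and recently for all graphs in [OAI]; see also [LM]. This paper concerns a much cheaper procedure, which computes a single determinant.

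Throughout, $n$ is even, and the matrices to be estimated are symmetric and $n\times n$, with nonnegative entries and zero diagonal. The *hafnian* of such a matrix is
$$\operatorname{haf}(A)=\sum_{\pi}\prod_{\{i,j\}\in\pi}A_{ij},$$
where $\pi$ runs over the partitions of $[n]$ into pairs. For an adjacency matrix it is the number of perfect matchings. Let $W=W(A)$ be the skew-symmetric matrix with $W_{ij}=\sqrt{A_{ij}}\,G_{ij}$ for $i<j$, where the $G_{ij}$ are independent standard Gaussians. Since $\det W=\operatorname{Pf}(W)^2$ and the monomials of the Pfaffian are orthogonal,
$$\mathbb E\det W=\operatorname{haf}(A).\tag{1.1}$$

Building on Godsil and Gutman [GG], Barvinok [Bar] proposed $\det W$ as an estimator and showed that its error is at most exponential in $n$ with high probability. Rudelson, Samorodnitsky and Zeitouni [RSZ] obtained subexponential error for strongly expanding graphs. Their proof follows the scheme of [FRZ, RZ]. It bounds the smallest singular value by a multiscale net argument and the intermediate ones by the local semicircle laws of [EKYY, AEK]. It then applies Gaussian concentration to a truncated determinant. We reprove their results without any of these steps.

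For a set $J$ of vertices, let $N(J)$ be the set of vertices having a neighbor in $J$, and put $\partial J=N(J)\setminus J$. Let $\operatorname{Con}(J)$ be the set of components of the subgraph induced on $J$. We give a name to the hypothesis used in [RSZ].

**Definition 1.1.** Let $\alpha,\kappa\in(0,1)$. A graph on $[n]$ is an *$(\alpha,\kappa)$-strong expander* if all its degrees are at least $\alpha n+2$ and
$$|\partial J|-|\operatorname{Con}(J)|\ge\kappa|J|\qquad\text{whenever }|J|\le \frac{n(1-\alpha)}{1+\kappa/4}.$$

We state the result first for regular graphs.

**Theorem 1.2.** *Let $A$ be the adjacency matrix of a regular $(\alpha,\kappa)$-strong expander, and let $W=W(A)$. For every $D>0$ there is $C=C(\alpha,\kappa,D)$ such that*
$$\mathbb P\big(|\log\det W-\log\operatorname{haf}(A)|>C\log^3n\big)\le n^{-D}.$$

For an irregular graph the error is governed by the *doubly stochastic scaling* of $A$. This is the doubly stochastic matrix $R_1AR_2$, with $R_1,R_2$ positive and diagonal. For strong expanders it exists and is unique (Proposition 5.1).

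**Theorem 1.3.** *Let $A$ be the adjacency matrix of an $(\alpha,\kappa)$-strong expander, and let $W=W(A)$. Suppose that the largest entry $b$ of the doubly stochastic scaling of $A$ satisfies $b\le n^{-\vartheta}$, where $\vartheta>0$. For every $D>0$ there is $C=C(\alpha,\kappa,\vartheta,D)$ such that*
$$\mathbb P\big(|\log\det W-\log\operatorname{haf}(A)|>Cnb\log^3n\big)\le n^{-D}.$$

Both theorems follow from a statement about stochastic matrices.

**Theorem 1.4.** *Fix $\beta,\vartheta>0$. Let $B$ be a symmetric stochastic matrix with $b:=\max B_{ij}\le n^{-\vartheta}$, and let $W=W(B)$. Suppose that the graph $\Gamma$ with edge set $\{ij:B_{ij}>n^{-\beta}\}$ is an $(\alpha,\kappa)$-strong expander. For every $D>0$ there is $C=C(\alpha,\kappa,\beta,\vartheta,D)$ such that*
$$\mathbb P\big(|\log\det W-\log\operatorname{haf}(B)|>Cnb\log^3n\big)\le n^{-D}.$$

Under the same hypotheses, [RSZ, Theorem 1.9] gives the error $Cn^{1-\gamma\vartheta}$ for each $\gamma<1/5$. If $B$ also has a spectral gap, [RSZ, Theorem 1.10] gives $Cn^{1-\vartheta/2}\log^{1/2}n$. Since $nb\log^3n\le n^{1-\vartheta}\log^3 n$, Theorem 1.4 contains both. In the same way, Theorems 1.2 and 1.3 contain both parts of Theorems 1.2 and 1.5 of [RSZ]. (As in the proofs there, constants may depend on the fixed exponent $\vartheta$.)

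The proof of Theorem 1.4 consists of two moment bounds. With $\Delta=Cnb\log^3n$, we show that
$$\mathbb E\det(n^{-1}I+W)\le e^{-n/2+\Delta},\qquad \mathbb E\,\frac1{\det(tI+W)}\le \frac{e^{n/2+\Delta}}{t}\quad(t>0).\tag{1.2}$$
The first follows from Bregman's inequality. The second reduces to an explicit Gaussian integral over $\mathbb R^n$, which we estimate by Hölder's inequality. The second bound says that $\det(tI+W)$ is unlikely to be much smaller than $te^{-n/2}$. On the other hand, $\det(tI+W)-\det W$ is of order $t^2$. Taking $t$ small gives the lower bound on $\det W$, so the smallest singular value never has to be estimated.

Several ingredients are borrowed.

- The shifted determinant is the Godsil–Gutman estimator of the matching polynomial; its concentration was studied by Friedland [Fr].
- Writing inverse determinants as Gaussian integrals is a standard device; see, for example, [Fy].
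- Lemma 3.3 adapts the lower bound of Alon [Al] and Kostochka [Ko] for the number of spanning trees, which rests on a random map having few cycles.
- The extension of Bregman's inequality to weighted matrices by convexity is known; see [So].

Among recent works, the closest in spirit is that of Han and Song [HS]. They also avoid singular values when comparing an inhomogeneous random determinant with its second moment. They treat non-Hermitian matrices, use a fourth moment and row resampling, and obtain an $o(n)$ error. Inverse moments are used in [KL, Pa] for anticoncentration of permanents and hafnians with identically distributed Gaussian entries.

Section 2 extracts what we need from strong expansion. Section 3 proves the negative moment bound, and Section 4 deduces Theorems 1.4 and 1.2. Section 5 treats scaling and proves Theorem 1.3. The letter $C$ denotes constants that depend only on the fixed parameters.

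## 2. The strong expansion condition

Let $\Gamma$ be an $(\alpha,\kappa)$-strong expander, and put $\delta=\kappa\alpha(1-\alpha)/3$. For large $n$, inequality (2.1) below is the only property of $\Gamma$ that we use. The perfect matching is needed only for bounded $n$.

**Lemma 2.1.** *The graph $\Gamma$ has a perfect matching, and*
$$|N(J)|\ge\min(n,\ |J|+\delta n)\qquad\text{for every nonempty }J\subset[n].\tag{2.1}$$

*Proof.* Let $d$ be the minimal degree, let $m=n(1-\alpha)/(1+\kappa/4)$, and set $\rho(J)=|J\cup\partial J|-|\operatorname{Con}(J)|$. A vertex of $J$ outside $N(J)$ is a component of $J$, so $|N(J)|\ge\rho(J)$.

The function $\rho$ is nondecreasing. Indeed, adding a vertex of $\partial J$ creates no component, while adding any other vertex creates one component and enlarges $J\cup\partial J$. For $|J|\le m$ we have $\rho(J)\ge(1+\kappa)|J|$. For $m<|J|\le n-d$, monotonicity gives
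$$\rho(J)\ge(1+\kappa)\lfloor m\rfloor\ge(1-\alpha)n-2+\tfrac34\kappa m\ge|J|+\tfrac34\kappa m .$$
Thus
$$\rho(J)\ge|J|+\tfrac34\kappa\min(|J|,m)\qquad\text{whenever }|J|\le n-d.\tag{2.2}$$
This proves (2.1) for $\alpha n/2<|J|\le n-d$. If $|J|\le\alpha n/2$, use $|N(J)|\ge d$. If $|J|>n-d$, then $N(J)=[n]$.

Suppose $\Gamma$ has no perfect matching. By Tutte's theorem [Tu], deleting some set $U$ leaves at least $|U|+2$ components. Let $J$ be the union of $|U|+1$ of them. A vertex in another component has no neighbor in $J$, so $|J|\le n-d$. But $\partial J\subset U$ gives $\rho(J)<|J|$, contradicting (2.2). ∎

We apply (2.1) to the level sets of a positive vector $y$. Write $\bar y=(\prod_jy_j)^{1/n}$, and for each vertex $i$ let $i^*$ be a neighbor of $i$ at which $y$ is largest.

**Lemma 2.2.** *Let $y\in(0,1]^n$, with $y_o=1$ for some vertex $o$. Then:*

1. *$\prod_iy_{i^*}\ge\bar y^{\,(1-\delta)n}$;*
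2. *every vertex $i$ is joined to $o$ by a path whose vertices $j\ne i$ satisfy $y_j\ge\bar y^{1/\delta}$.*

*Proof.* For $s\in(0,1]$, the set $J_s=\{j:y_j\ge s\}$ is nonempty. By (2.1),
$$|\{i:y_{i^*}<s\}|=n-|N(J_s)|\le\max(0,|J_s^c|-\delta n)\le(1-\delta)\,|\{i:y_i<s\}|.$$
Integrating against $ds/s$ over $(0,1)$ gives (1).

Now take $s=\bar y^{1/\delta}$. Then $|J_s^c|<\delta n$, since otherwise $\prod_j y_j<s^{\delta n}=\bar y^n$. Let $J$ be the component of $J_s$ containing $o$. We have $N(J)\subset J\cup J_s^c$, so $|N(J)|<|J|+\delta n$. By (2.1), this forces $N(J)=[n]$, which proves (2). ∎

## 3. A negative moment of the determinant

In this section and the next, $B$, $b$, $\Gamma$ and $W$ are as in Theorem 1.4. Note that $nb\ge1$.

**Proposition 3.1.** *There is $n_0=n_0(\delta,\vartheta)$ such that for all $n\ge n_0$ and $t>0$,*
$$\mathbb E\,\frac1{\det(tI+W)}\le\frac1t\exp\Big(\frac n2+Cnb\log^3n\Big).$$

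We begin by integrating out $W$. For fixed $x\in\mathbb R^n$, the vector $Wx$ is centered Gaussian. Its covariance matrix $L(x)$ is given by
$$v^TL(x)v=\sum_{i<j}B_{ij}(v_ix_j-v_jx_i)^2.\tag{3.1}$$
In particular $L(x)x=0$. Let $\lambda_1\ge\dots\ge\lambda_n=0$ be the eigenvalues of $L(x)$, and put $Q(x)=\lambda_1\cdots\lambda_{n-1}$.

**Lemma 3.2.** *If $x$ is a standard Gaussian vector in $\mathbb R^n$, then $\mathbb E\det(tI+W)^{-1}\le t^{-1}\,\mathbb E\,Q(x)^{-1/2}$.*

*Proof.* Take $x$ independent of $W$. By skew-symmetry, $\det(tI+W)>0$ and $(tI+W)^T(tI+W)=t^2I+W^TW$. Compute $t^{-n}\,\mathbb E\exp(-\|Wx\|_2^2/2t^2)$ in two ways, integrating first in $x$ or first in $W$. This gives
$$\mathbb E\det(tI+W)^{-1}=\mathbb E\det(t^2I+L(x))^{-1/2}.$$
Finally, $\det(t^2I+L(x))\ge t^2Q(x)$. ∎

It remains to bound $Q$ from below. From now on $x$ has nonzero coordinates, and $y_j=x_j^2$. For a stochastic matrix $P$ that vanishes wherever $B$ does, define
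$$H(P)=\sum_{i,j}P_{ij}\log\frac{B_{ij}y_j}{P_{ij}},$$
omitting the terms with $P_{ij}=0$. The function $H$ is concave. Each such $P$ gives a lower bound on $Q$.

**Lemma 3.3.** *Assume $\max_jy_j=1$, and set $\eta=n^{-\beta-4}\,\bar y^{2/\delta}$. Then for every $P$ as above,*
$$\log Q(x)\ge H(P)-\|P\|_{\rm HS}^2\,\log n\,\log(1/\eta).$$

*Proof.* We first show that $\lambda_{n-1}\ge n\eta$. Let $y_o=1$, take $v$ with $v_o=0$, and put $h^2=v^TL(x)v$ with $h\ge0$. By (3.1), every edge $jk$ of $\Gamma$ satisfies
$$\Big|\frac{v_j}{x_j}-\frac{v_k}{x_k}\Big|\le\frac{n^{\beta/2}h}{|x_jx_k|}.$$
Along the path from $i$ to $o$ given by Lemma 2.2(2), we have $|x_jx_k|\ge|x_i|\,\bar y^{1/\delta}$. Summing over the path gives $|v_i|\le n^{1+\beta/2}\bar y^{-1/\delta}h$. Hence $h^2\ge n\eta\|v\|_2^2$ on the hyperplane $\{v_o=0\}$, and the claim follows from the min-max principle.

Let $\Lambda$ be the diagonal part of $L=L(x)$. Since $\Lambda_{ii}=\sum_jB_{ij}y_j\le1$,
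$$\det(L+\eta\Lambda)\le\det(L+\eta I)\le\eta(1+1/n)^{n-1}Q(x)\le Q(x).$$
With $X=\operatorname{diag}(x)$, the $i$th row of $X^{-1}(L+\eta\Lambda)X$ is $\sum_jB_{ij}y_j\big((1+\eta)e_i-e_j\big)$. We expand the determinant by multilinearity in the rows, obtaining one term for each map $F:[n]\to[n]$.

The matrix with rows $e_{F(i)}$ is block triangular when the vertices are ordered by their distance to the cycles of $F$. So its characteristic polynomial is a power of $z$ times $\prod_{\mathcal C}(z^{|\mathcal C|}-1)$, where $\mathcal C$ runs over these cycles. At $z=1+\eta$ this is at least $\eta^{c(F)}$, where $c(F)$ is the number of cycles. Therefore
$$Q(x)\ge\sum_F\eta^{c(F)}\prod_iB_{iF(i)}\,y_{F(i)}.$$

Now choose the values $F(i)$ independently, with $\mathbb P(F(i)=j)=P_{ij}$. Jensen's inequality gives
$$\log Q(x)\ge H(P)-\mathbb E\,c(F)\,\log(1/\eta).$$
The eigenvalues $z_i$ of $P$ lie in the unit disc, and $\sum_i|z_i|^2\le\|P\|_{\rm HS}^2$ by Schur triangularization. Since $P$ has zero diagonal,
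$$\mathbb E\,c(F)\le\sum_{k=2}^n\frac{\operatorname{tr}P^k}{k}\le\|P\|_{\rm HS}^2\log n.\qquad∎$$

The maximizer of $H$ has $P_{ij}$ proportional to $B_{ij}y_j$ in each row. Its norm can be large if a few coordinates of $y$ dominate, so we will cap the weights. Set
$$M=\lfloor1/b\rfloor,\qquad K=4\log n,\qquad\sigma=1-1/n .$$
For a set $S\subset[n]$ with $|S|=M$, let $s>0$ be the unique solution of $\sum_{j\in S}\min(y_j/s,K)=M$. Define
$$f_{S,j}=\min(y_j/s,K),\qquad\phi_S=\prod_{j\in S}\big(y_j/f_{S,j}\big)^{f_{S,j}} .$$
The function $\phi_S$ depends only on $(y_j)_{j\in S}$ and is homogeneous of degree $M$ in $y$. Without the cap it would be the $M$th power of the average of these coordinates. The next lemma shows that the cap costs little.

**Lemma 3.4.** *If $x$ is a standard Gaussian vector, then $\mathbb E\,\phi_S^{-\sigma/2}\le Cn\,e^{M/2}$.*

*Proof.* Let $g(z)=z$ for $z\le K$, and $g(z)=K+K\log(z/K)$ for $z>K$. The function $g$ is increasing, and
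$$\log\phi_S=M\log s-M+\sum_{j\in S}g(y_j/s).$$
Also $\phi_S\ge s^M$, so the event $\{s>1\}$ contributes at most $1$. For an integer $k\ge0$, on the event $\{e^{-(k+1)/M}<s\le e^{-k/M}\}$ we have
$$\phi_S^{-\sigma/2}\le e^{\sigma(M+k+1)/2}\prod_{j\in S}\exp\Big(-\frac\sigma2\,g\big(e^{k/M}x_j^2\big)\Big).$$
Bound the Gaussian density by $(2\pi)^{-1/2}$ and rescale. Each of the $M$ independent factors then has expectation at most $e^{-k/(2M)}a$, where
$$a=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-\sigma g(z^2)/2}\,dz\le\sigma^{-1/2}+\frac{\sqrt K\,e^{-\sigma K/2}}{\sigma K-1}\le1+\frac Cn .$$
Since $M\le n$, summing over $k$ yields
$$\mathbb E\,\phi_S^{-\sigma/2}\le1+e^{(M+1)/2}a^M\sum_{k\ge0}e^{-k/(2n)}\le Cn\,e^{M/2}.\qquad∎$$

To use these functions, we write each row of $B$ as an average of uniform distributions on $M$-sets. The vector $(MB_{ij})_j$ lies in the polytope $\{z\in[0,1]^n:\sum_j z_j=M\}$, whose vertices are the indicators of $M$-sets. Hence there are probability measures $\mu_i$ on $M$-sets with
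$$\sum_{S\ni j}\mu_i(S)=MB_{ij}.\tag{3.2}$$
Put $w_S=M^{-1}\sum_i\mu_i(S)$. Since $B$ is doubly stochastic,
$$\sum_{S\ni j}w_S=1\quad\text{for each }j,\qquad\sum_Sw_S=n/M.\tag{3.3}$$

We also need Finner's form of Hölder's inequality [Fi]. Let $x_1,\dots,x_n$ be independent, and let each $\psi_k\ge0$ be a function of $(x_j)_{j\in S_k}$. If $p_k\ge0$ and $\sum_{k:\,j\in S_k}p_k=1$ for every $j$, then
$$\mathbb E\prod_k\psi_k^{p_k}\le\prod_k(\mathbb E\,\psi_k)^{p_k}.\tag{3.4}$$
This follows by applying Hölder's inequality to one variable at a time.

*Proof of Proposition 3.1.* Set $\varepsilon=64\,\delta^{-2}b\log^2n$. Choose $n_0$ so that $\varepsilon\log n\le\delta^2/16$ for $n\ge n_0$. Note that $\varepsilon\delta n\ge2$ and $1/M\le2b\le\varepsilon$. We claim that
$$Q(x)\ge e^{-C\varepsilon n\log n}\,\prod_S\phi_S^{(1-\varepsilon)w_S}\,\prod_jy_j^{\varepsilon-1/n}.\tag{3.5}$$
By (3.3), both sides are homogeneous of degree $n-1$ in $y$. So we may assume that $\max_jy_j=1$.

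We apply Lemma 3.3 to $P=(1-\varepsilon)P'+\varepsilon P^*$, where
$$P'_{ij}=\frac1M\sum_{S\ni j}\mu_i(S)f_{S,j},\qquad P^*_{ij}=\mathbf 1\{j=i^*\}.$$
Both matrices are stochastic. The first will give the main term, and the second will pay for the power of $\bar y$ in $\eta$.

By (3.2), when $B_{ij}>0$ the ratio $P'_{ij}/B_{ij}$ is the mean of $f_{S,j}$ under $\mu_i(\,\cdot\mid j\in S)$. In particular $P'_{ij}\le KB_{ij}$. Concavity of $f\mapsto f\log(y_j/f)$ gives
$$H(P')\ge\frac1M\sum_{i}\sum_S\mu_i(S)\sum_{j\in S}f_{S,j}\log\frac{y_j}{f_{S,j}}=\sum_Sw_S\log\phi_S .$$
By Lemma 2.2(1),
$$H(P^*)\ge-\beta n\log n+(1-\delta)n\log\bar y .$$
By the choice of $\varepsilon$,
$$\|P\|_{\rm HS}^2\log n\le2n(Kb+\varepsilon^2)\log n\le\varepsilon\delta^2n/4 .$$
Lemma 3.3 and the concavity of $H$ now yield
$$\log Q(x)\ge(1-\varepsilon)\sum_Sw_S\log\phi_S+\varepsilon n(1-\delta/2)\log\bar y-C\varepsilon n\log n .$$
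Since $\log\bar y\le0$ and $\varepsilon n(1-\delta/2)\le\varepsilon n-1$, this proves (3.5).

Raise (3.5) to the power $-1/2$. Apply (3.4) to the functions $\phi_S^{-\sigma/2}$, with exponents $(1-\varepsilon)w_S/\sigma\le w_S$, and the functions $|x_j|^{-\sigma}$, with exponents $(\varepsilon-1/n)/\sigma\le\varepsilon$. By (3.3), the exponents at each coordinate sum to $1$. Using Lemma 3.4 and $\mathbb E|x_j|^{-\sigma}\le1+2n$, we obtain
$$\mathbb E\,Q(x)^{-1/2}\le e^{C\varepsilon n\log n}\big(Cne^{M/2}\big)^{n/M}(1+2n)^{\varepsilon n}\le\exp\Big(\frac n2+C\varepsilon n\log n\Big).$$
Lemma 3.2 completes the proof. ∎

## 4. Concentration of the estimator

Write $W_U$ and $B_U$ for the principal submatrices indexed by $U\subset[n]$. We have
$$\det(tI+W)=\sum_{U\subset[n]}t^{\,n-|U|}\det W_U .\tag{4.1}$$
The minors of odd order vanish, and those of even order are nonnegative. Since $n$ is even, (4.1) is a polynomial in $t^2$ with nonnegative coefficients.

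For the first bound in (1.2) we use Bregman's inequality [Br]: a $k\times k$ zero-one matrix with at most $M$ ones in each row has permanent at most $(M!)^{k/M}$.

**Lemma 4.1.** $\operatorname{haf}(B)\le\mathbb E\det(n^{-1}I+W)\le\exp(-n/2+Cnb\log n)$.

*Proof.* The first inequality follows from (1.1) and (4.1).

For $|U|$ even, $\operatorname{haf}(B_U)^2\le\operatorname{per}(B_U)$. Indeed, the union of two pairings is a disjoint union of even cycles, where a common pair counts as a $2$-cycle. Orient each cycle so that its least vertex points along the first pairing. This is a weight-preserving injection into the permutations of $U$.

Let $T$ be the random zero-one matrix whose rows are independent, the $i$th being the indicator of a set drawn from $\mu_i$. By (3.2), multilinearity and Bregman's inequality,
$$\operatorname{per}(B_U)=M^{-|U|}\,\mathbb E\operatorname{per}(T_U)\le q^{2|U|},\qquad q=(M!/M^M)^{1/(2M)} .$$
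Hence $\mathbb E\det W_U\le q^{|U|}$, and (4.1) gives $\mathbb E\det(n^{-1}I+W)\le(q+1/n)^n$. Since $e^{-M}\le M!/M^M\le eMe^{-M}$, this is at most
$$6q^n\le6e^{-n/2}(eM)^{n/(2M)}.$$
The lemma follows because $1/(2b)\le M\le n$. ∎

*Proof of Theorem 1.4.* Let $n\ge n_0$. By Proposition 3.1 and Lemma 4.1, both bounds in (1.2) hold with $\Delta=Cnb\log^3n$. Put $Z=e^{-n/2+\Delta}$, so that $\operatorname{haf}(B)\le Z$. By (4.1), for $0<t\le1/n$,
$$\det(tI+W)\le\det W+(nt)^2\det(n^{-1}I+W).$$
Given $u>0$, take $t=e^{-2u/3}/n$. Two applications of Markov's inequality give
$$\begin{aligned}
\mathbb P(\det W\le e^{-u}Z)&\le\mathbb P\big(\det(tI+W)\le2e^{-u}Z\big)+\mathbb P\big((nt)^2\det(n^{-1}I+W)>e^{-u}Z\big)\\
&\le\frac{2e^{2\Delta-u}}t+(nt)^2e^u\ \le\ 3n\,e^{2\Delta-u/3}.
\end{aligned}$$
By (1.1), we also have $\mathbb P(\det W>e^u\operatorname{haf}(B))\le e^{-u}$. Therefore
$$\mathbb P\big(|\log\det W-\log\operatorname{haf}(B)|>u\big)\le4n\,e^{2\Delta-u/3}.$$
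The choice $u=6\Delta+3\log(4n^{D+1})\le Cnb\log^3n$ proves the theorem for $n\ge n_0$.

Now fix $n<n_0$. By Lemma 2.1, $\operatorname{haf}(B)>0$. So $p=\operatorname{Pf}(W)/\sqrt{\operatorname{haf}(B)}$ is a polynomial of degree $n/2$ in the $G_{ij}$ with $\mathbb Ep^2=1$. The polynomials of degree at most $n/2$ with this normalization form a compact set, and each is almost surely nonzero. Hence $\mathbb P(|\log p^2|>u)\to0$ as $u\to\infty$, uniformly in $p$. Enlarging $C$ covers these finitely many $n$. ∎

*Proof of Theorem 1.2.* Let $d$ be the degree. The ratio $\det W/\operatorname{haf}(A)$ is unchanged when $A$ is replaced by $B=A/d$. Apply Theorem 1.4 with $\beta=1$ and $b=1/d$. Here $nb\le1/\alpha$, and $d\ge\alpha n+2\ge n^{\vartheta}$ for some $\vartheta=\vartheta(\alpha)>0$. ∎

## 5. Doubly stochastic scaling and proof of Theorem 1.3

To apply Theorem 1.4 to a scaled adjacency matrix, we need its nonzero entries to be at least a fixed power of $1/n$. This is Proposition 6.1 of [RSZ]. Lemma 2.2 gives a short proof with an explicit exponent.

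We use the theorem of Sinkhorn and Knopp [SK]: a nonnegative $n\times n$ matrix with no $k\times(n-k)$ zero submatrix, for any $1\le k<n$, has a unique doubly stochastic scaling.

**Proposition 5.1.** *The adjacency matrix $A$ of an $(\alpha,\kappa)$-strong expander has a unique doubly stochastic scaling $B$. It has the form $B_{ij}=r_ir_jA_{ij}$, with $r_i\ge n^{-1-1/\delta}$ for all $i$.*

*Proof.* By (2.1), $A$ has no such zero submatrix, so $B=R_1AR_2$ exists and is unique. Uniqueness gives $B=B^T$. Hence $B_{ij}=\sqrt{B_{ij}B_{ji}}=r_ir_jA_{ij}$, where $r_i^2=(R_1R_2)_{ii}$.

Let $r_{\max}=\max_i r_i$, let $y=r/r_{\max}$, and let $\bar r=r_{\max}\bar y$ be the geometric mean of $r$. Each row of $B$ has entropy at most $\log n$, so
$$2n\log\bar r=\sum_{i,j}B_{ij}\log B_{ij}\ge-n\log n .$$
On the other hand, $r_ir_{i^*}=B_{ii^*}\le1$ for all $i$. Multiplying these inequalities and using Lemma 2.2(1) gives $r_{\max}^2\bar y^{\,2-\delta}\le1$. Thus
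$$1/n\le\bar r^{\,2}\le\bar y^{\,\delta}\le1 .$$
It follows that $r_{\max}=\bar r/\bar y\le n^{1/\delta}$. Finally, $1=\sum_jB_{ij}\le n\,r_i\,r_{\max}$ for each $i$. ∎

*Proof of Theorem 1.3.* With $R=\operatorname{diag}(r)$, we have $W(B)=R^{1/2}W(A)R^{1/2}$. So passing from $A$ to $B$ multiplies both the determinant and the hafnian by $\prod_ir_i$. By Proposition 5.1, the graph $\{ij:B_{ij}>n^{-\beta}\}$ with $\beta=3+2/\delta$ is the original graph. Theorem 1.4 now applies. ∎
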